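\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Inclusions between spaces of Schur multipliers on $\ell_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all inclusions between the spaces $\M(p,q)$ of Schur multipliers of operators from $\ell_p$ to $\ell_q$. The first results on this question are due to Bennett, and Coine obtained further ones for $q\le p$. We show that, apart from one exceptional case and its transpose, the answer depends on three numerical invariants of the pair $(p,q)$. For $p<q$ this gives new inclusions, which run against the known monotonicity in one of the exponents. It also shows that Bennett's list of coincidences is complete.
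\end{abstract}

\maketitle

\section{Introduction}

An operator from $\ell_p$ to $\ell_q$ is described by its matrix of coefficients $A=(a_{ij})$. A second matrix $M=(m_{ij})$ acts on these coefficients through the entrywise product
\[
M*A=(m_{ij}a_{ij}).
\]
We call $M$ a $(p,q)$-multiplier if $M*A$ is bounded from $\ell_p$ to $\ell_q$ whenever $A$ is, and we write $\M(p,q)$ for the space of these matrices. The problem we solve is to decide for which exponents $\M(p_1,q_1)\subset\M(p_2,q_2)$. If $p=1$ or $q=\infty$, then $\M(p,q)$ consists of all matrices with bounded entries. By Proposition~\ref{signs} below this happens in no other case, so we leave these exponents aside.

The systematic study of the spaces $\M(p,q)$ began with Bennett \cite{Be77}. He proved that
\begin{equation}\label{monotone}
\M(p_1,q_1)\subset\M(p_2,q_2)\qquad\text{if } p_2\le p_1\text{ and }q_2\ge q_1,
\end{equation}
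and that $\M(p,q)$ is constant on each of the sets
\begin{equation}\label{regions}
\{q\le 2\le p\},\qquad \{q<p=p_0\}\ \ (1<p_0<2),\qquad \{p>q=q_0\}\ \ (2<q_0<\infty).
\end{equation}
Coine \cite{Co18} characterised the multipliers for $q\le p$ by a factorization through Lebesgue spaces, and deduced further inclusions in that range. This characterisation does not cover $p<q$. As far as we know, it has remained open which other inclusions and coincidences occur there. To state the complete answer, put
\[
\rho(p,q)=
\begin{cases}
\dfrac{1/p-1/q}{1/\min\{p,2\}-1/\max\{q,2\}} & \text{if } p<q,\\[2ex]
0 & \text{if } p\ge q.
\end{cases}
\]

\begin{theorem}\label{main}
Let $1<p_1,p_2\le\infty$ and $1\le q_1,q_2<\infty$. Then $\M(p_1,q_1)\subset\M(p_2,q_2)$ if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] $\min\{p_2,2\}\le\min\{p_1,2\}$ and $\max\{q_2,2\}\ge\max\{q_1,2\}$.
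\item[(b)] $\rho(p_2,q_2)\ge\rho(p_1,q_1)$.
\item[(c)] We have neither $q_2<p_2=p_1=q_1<2$ nor $2<p_1=q_1=q_2<p_2$.
\end{enumerate}
\end{theorem}

\noindent For example, $\M(3/2,7/4)\subset\M(6/5,14/9)$, although the second exponent has decreased. The inclusion fails if $14/9$ is replaced by any smaller number. On the other hand, for $p<2$ the space $\M(p,2)$ is not contained in any $\M(p_2,q_2)$ with $p_2>1$ and $q_2<2$. The theorem also implies that there are no coincidences besides \eqref{regions} (Corollary~\ref{equal}).

The inclusions that do not follow from \eqref{monotone} and \eqref{regions} come from the next result. For $r=2$ it says that the space of multipliers grows when the point $(1/p,1/q)\in[1/2,1]^2$ moves away from $(1/2,1/2)$ along a straight line.

\begin{theorem}\label{ray}
Let $1\le p,q\le r\le 2$, and assume that $r=2$ or $\max\{p,q\}<r$. For $0\le\theta\le1$ define
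\[
\frac1{p_\theta}=\frac{1-\theta}{p}+\frac{\theta}{r}\qquad\text{and}\qquad
\frac1{q_\theta}=\frac{1-\theta}{q}+\frac{\theta}{r}\,.
\]
Then $\M(p_\theta,q_\theta)\subset\M(p,q)$, and the norm of the inclusion is bounded by a constant depending only on $p$, $q$ and $r$.
\end{theorem}

\noindent For $p=q$ this is the inclusion familiar from Herz's theory of $p$-spaces \cite{He71}. We claim no novelty for the part of Theorem~\ref{main} in which both pairs satisfy $q\le p$, but we include its proof. The new points are Theorem~\ref{ray} for $p<q$ and the necessity of (b), which we obtain from sparse random matrices.

\section{Definitions and preliminaries}

We work with complex scalars; the real case is discussed in Section~\ref{final}. We write $p'$ for the conjugate exponent of $p$, $\sharp R$ for the number of elements of a set $R$, and $\langle x,y\rangle=\sum_i x_iy_i$. Products, moduli and powers of vectors are taken coordinatewise, and $D_u$ is the diagonal matrix with diagonal $u$.

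The norm of a finite matrix $A$ as an operator from $\ell_p$ to $\ell_q$ is denoted by $\|A\|_{p,q}$. The rows of $A$ have $\ell_{p'}$-norm at most $\|A\|_{p,q}$, and its columns have $\ell_q$-norm at most $\|A\|_{p,q}$. Finite matrices are regarded as infinite ones by adding zeros. With the norm
\[
\|M\|_{\M(p,q)}=\sup\{\|M*A\|_{p,q}\colon A\text{ finite},\ \|A\|_{p,q}\le1\},
\]
$\M(p,q)$ is a Banach space that embeds continuously in $\ell_\infty(\mathbb N^2)$. By the closed graph theorem, an inclusion between two of these spaces is equivalent to an inequality between their norms. Entrywise products commute with diagonal matrices:
\begin{equation}\label{commute}
\big\langle (M*(D_vAD_u))x,y\big\rangle=\big\langle (M*A)(ux),vy\big\rangle.
\end{equation}

It will be convenient to use the coordinates
\[
s=\frac1p-\frac12,\qquad t=\frac12-\frac1q\,.
\]
Thus $p<q$ if and only if $s+t>0$. In that case $\rho=(s+t)/(s^++t^+)$, where $s^+=\max\{s,0\}$. Condition (a) reads $s_2^+\ge s_1^+$ and $t_2^+\ge t_1^+$. Transposition maps $\M(p,q)$ isometrically onto $\M(q',p')$. It interchanges $s$ and $t$, preserves $\rho$, and interchanges the two cases excluded in (c).

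We need two classical factorization theorems for finite matrices. \textbf{Grothendieck's theorem} (see \cite{Pi12}) says that every $A$ can be written as $D_vBD_u$ with $\|u\|_2,\|v\|_2\le1$ and $\|B\|_{2,2}\le K_G\|A\|_{\infty,1}$. \textbf{Maurey's theorem} (\cite{Ma74}; see also \cite[Chapter~7]{AlKa06}) implies that, for $1<q<p\le2$, every $A$ can be written as $D_vB$ with $\|v\|_{q'}\le1$ and $\|B\|_{p,q}\le C_{p,q}\|A\|_{p,1}$. By \eqref{commute} they give
\begin{equation}\label{GM}
\M(2,2)\subset\M(\infty,1)\qquad\text{and}\qquad \M(p,q)\subset\M(p,1)\quad(1\le q<p\le2).
\end{equation}

Let us also recall why \eqref{monotone} holds. Take $\|x\|_{p_2}\le1$ and $\|y\|_{q_2'}\le1$. Write $x=u\tilde x$ and $y=v\tilde y$, where $\|\tilde x\|_{p_1}\le1$, $\|\tilde y\|_{q_1'}\le1$, and both $D_u\colon\ell_{p_1}\to\ell_{p_2}$ and $D_v\colon\ell_{q_2}\to\ell_{q_1}$ are contractions. Then $\|D_vAD_u\|_{p_1,q_1}\le\|A\|_{p_2,q_2}$, and \eqref{commute} applies. Moving a factor of the vector into the coefficients is a standard way of changing exponents in inequalities of Hardy--Littlewood type \cite{HaLi34}; see \cite[Proposition~3.1]{DiSe16} for the multilinear setting. Together with transposition, \eqref{monotone} and \eqref{GM} give the coincidences \eqref{regions}.

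Finally, we use \textbf{Bernstein's inequality} \cite[Chapter~2]{BLM13} in the following form. If $X_1,\dots,X_d$ are independent centred real random variables with $|X_l|\le1$ and $\sum_l\E X_l^2\le V$, then
\begin{equation}\label{bernstein}
\Prob\Big(\Big|\sum_l X_l\Big|>\sqrt{2V\tau}+\tau\Big)\le2e^{-\tau}\qquad(\tau>0).
\end{equation}

\section{Proof of Theorem~\ref{ray}}

We first show that, after a change of density on each side, an operator from $\ell_p$ to $\ell_q$ becomes bounded on $\ell_r$. What matters for us is that the density on the domain can be prescribed. The argument combines the inequality of Marcinkiewicz and Zygmund \cite{MaZy39} with Maurey's method \cite{Ma74}. For $p=q$ and $r=2$, compare with the theorem of Johnson and Jones \cite{JoJo78}.

\begin{proposition}\label{density}
Let $p,q,r$ be as in Theorem~\ref{ray}. There is $C\ge1$, depending only on $p,q,r$, with the following property. Let $A$ be a finite matrix without zero rows and with $\|A\|_{p,q}\le1$, and let $u$ have strictly positive coordinates and $\|u\|_p=1$. Then there is $v$ with strictly positive coordinates and $\|v\|_q=1$ such that, for every $x$,
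\begin{equation}\label{weighted}
\sum_i|(Ax)_i|^rv_i^{q-r}\le C^r\sum_j|x_j|^ru_j^{p-r}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(\gamma_k)$ be independent copies of a real symmetric $r$-stable variable $\gamma$, which is Gaussian if $r=2$. Put $w=\max\{p,q\}$. Our hypothesis ensures that $c_b=(\E|\gamma|^b)^{1/b}$ is finite for $1\le b\le w$. For real scalars $z_k$, the sum $\sum_kz_k\gamma_k$ is distributed as $\|z\|_r\gamma$. Separating real and imaginary parts, we get for complex scalars
\[
\tfrac12c_b\|z\|_r\le\Big(\E\Big|\sum_kz_k\gamma_k\Big|^b\Big)^{1/b}\le2c_b\|z\|_r.
\]
Given finitely many vectors $x^{(k)}$, put $Z=\sum_k\gamma_kx^{(k)}$. Since $w\ge q$ and $w\ge p$, the inequalities of Jensen and Minkowski give
\begin{multline*}
\tfrac12c_q\Big\|\Big(\sum_k|Ax^{(k)}|^r\Big)^{1/r}\Big\|_q
\le\big(\E\|AZ\|_q^q\big)^{1/q}
\le\big(\E\|Z\|_p^w\big)^{1/w}\\
\le\Big(\sum_j\big(\E|Z_j|^w\big)^{p/w}\Big)^{1/p}
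\le2c_w\Big\|\Big(\sum_k|x^{(k)}|^r\Big)^{1/r}\Big\|_p .
\end{multline*}
Write $[x]=(\sum_j|x_j|^ru_j^{p-r})^{1/r}$. H\"older's inequality and $\|u\|_p=1$ show that $\|x\|_p\le[x]$ for every $x$. Hence, with $C=4c_w/c_q$,
\begin{equation}\label{MZ}
\Big\|\Big(\sum_k|Ax^{(k)}|^r\Big)^{1/r}\Big\|_q\le C\Big(\sum_k[x^{(k)}]^r\Big)^{1/r}.
\end{equation}
If $q=r$, this inequality for a single vector is \eqref{weighted}, with any $v$.

Suppose that $q<r$, and let $\mathcal K$ be the convex hull of $\{|Ax|^r\colon[x]\le1\}$. It is a compact set of nonnegative vectors, and \eqref{MZ} gives $\sum_if_i^{q/r}\le C^q$ for every $f\in\mathcal K$. Let $g$ maximise $\sum_i f_i^{q/r}$ on $\mathcal K$, and call the maximum $G^q$, so that $G\le C$. All coordinates of $g$ are positive. Indeed, $\mathcal K$ contains a strictly positive vector because $A$ has no zero rows. If some $g_i$ vanished, the function would have derivative $+\infty$ at $g$ in the direction of that vector.

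We may therefore differentiate along the segment from $g$ to any $f\in\mathcal K$, and obtain
\[
\sum_if_ig_i^{q/r-1}\le\sum_ig_i^{q/r}=G^q.
\]
The vector $v=g^{1/r}/G$ satisfies $\|v\|_q=1$ and $\sum_if_iv_i^{q-r}\le G^r\le C^r$. Taking $f=|Ax|^r$ with $[x]=1$ proves \eqref{weighted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ray}]
Let $A$ be a finite matrix with $\|A\|_{p,q}\le1$, and let $\|x\|_p=1$ and $\|y\|_{q'}\le1$. We have to estimate $\langle(M*A)x,y\rangle$. We may discard the zero rows of $A$ and, by continuity, assume that no coordinate of $x$ vanishes.

Apply Proposition~\ref{density} with $u=|x|$. Since $q\le r$, inequality \eqref{weighted} remains true if $v$ is increased. When $q>1$ we add $|y|^{1/(q-1)}$ to $v$; this vector has $\ell_q$-norm at most $1$. When $q=1$ we leave $v$ unchanged. In both cases \eqref{weighted} holds and
\begin{equation}\label{dominate}
\|v\|_q\le2,\qquad |y|\le v^{q-1}.
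\end{equation}
For $0\le\operatorname{Re}z\le1$ consider the matrices
\[
A_z=D_{v^{z(q/r-1)}}\,A\,D_{u^{z(1-p/r)}}.
\]
They form a bounded analytic family. If $\operatorname{Re}z=0$, the diagonal factors are unimodular and $\|A_z\|_{p,q}\le1$. If $\operatorname{Re}z=1$, then \eqref{weighted} says that $\|A_z\|_{r,r}\le C$. By Stein's interpolation theorem for analytic families \cite{St56},
\[
\|A_\theta\|_{p_\theta,q_\theta}\le C^\theta\le C.
\]
Note that $\theta(1-p/r)=1-p/p_\theta$ and $\theta(q/r-1)=q/q_\theta-1$. Define
\[
\tilde x=x\,u^{p/p_\theta-1},\qquad \tilde y=y\,v^{1-q/q_\theta}.
\]
Then $|\tilde x|=|x|^{p/p_\theta}$, so $\|\tilde x\|_{p_\theta}=1$. By \eqref{dominate} we have $|\tilde y|\le v^{q/q_\theta'}$. Since $q\le2\le q_\theta'$, this gives $\|\tilde y\|_{q_\theta'}\le2^{q/q_\theta'}\le2$. Finally, by \eqref{commute},
\[
|\langle(M*A)x,y\rangle|=|\langle(M*A_\theta)\tilde x,\tilde y\rangle|\le2C\,\|M\|_{\M(p_\theta,q_\theta)}.\qedhere
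\]
\end{proof}

\section{Consequences and optimality}

We write $\rho_l=\rho(p_l,q_l)$, and $(s_l,t_l)$ for the coordinates of $(p_l,q_l)$. One half of Theorem~\ref{main} now follows by distinguishing cases.

\begin{proposition}\label{sufficient}
Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} imply $\M(p_1,q_1)\subset\M(p_2,q_2)$.
\end{proposition}

\begin{proof}
By transposition we may assume that $s_1\ge t_1$. If $s_1\le0$, then $q_1\le2\le p_1$, and \eqref{monotone} and \eqref{GM} give
\[
\M(p_1,q_1)\subset\M(2,2)\subset\M(\infty,1)\subset\M(p_2,q_2).
\]
From now on let $s_1>0$. Then $s_2\ge s_1$ by (a), that is, $p_2\le p_1<2$.

If $t_1\ge0$, then $\rho_1=1$. By (b) also $\rho_2=1$, which forces $t_2\ge0$. Now (a) gives $t_2\ge t_1$, and \eqref{monotone} applies. It remains to consider $t_1<0$, where there are three possibilities.

If $q_1<p_1$, then $\M(p_1,q_1)\subset\M(p_1,1)\subset\M(p_2,q_2)$ by \eqref{GM} and \eqref{monotone}.

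Suppose that $q_1=p_1$. If $p_2=p_1$, then (c) gives $q_2\ge q_1$, and \eqref{monotone} applies. If $p_2<p_1$, we use Theorem~\ref{ray} with $(p,q)=(p_2,1)$, $r=p_1$ and $\theta=1$. It gives $\M(p_1,p_1)\subset\M(p_2,1)\subset\M(p_2,q_2)$.

Suppose finally that $q_1>p_1$, so that $\rho_1=1+t_1/s_1>0$. Let $t_3=t_1s_2/s_1$, which lies in $(-s_2,0)$, and let $q_3\in(p_2,2)$ be the corresponding exponent. Theorem~\ref{ray} with $(p,q)=(p_2,q_3)$, $r=2$ and $1-\theta=s_1/s_2$ gives $\M(p_1,q_1)\subset\M(p_2,q_3)$. By \eqref{monotone} it is enough to check that $t_2\ge t_3$. This is clear if $t_2\ge0$. Otherwise, since $\rho_2\ge\rho_1>0$, we have $\rho_2=1+t_2/s_2$, and (b) is exactly the required inequality.
\end{proof}

Each of the three conditions is detected by its own family of matrices. For (a), the classical example with Rademacher functions suffices.

\begin{proposition}\label{signs}
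Let $M$ be the $2^n\times n$ matrix whose rows are all the elements of $\{-1,1\}^n$. For $1\le p\le\infty$ and $1\le q<\infty$ there is $c_q>0$ such that
\[
c_q\,n^{1/2-s^+}\le\|M\|_{\M(p,q)}\le n^{1/2-s}.
\]
\end{proposition}

\begin{proof}
For every $A$ with $n$ columns,
\[
\|(M*A)x\|_q\le\sum_j|x_j|\,\|Ae_j\|_q\le n^{1/p'}\|A\|_{p,q}\|x\|_p,
\]
and $1/p'=1/2-s$. Conversely, put $N=2^n$. By Khintchine's inequality $\|Mx\|_q\le B_qN^{1/q}\|x\|_2$, so that $\|M\|_{p,q}\le B_qN^{1/q}n^{s^+-s}$. All entries of $M*M$ equal $1$, and hence $\|M*M\|_{p,q}=N^{1/q}n^{1/2-s}$. The quotient gives the lower bound.
\end{proof}

Condition (c) reflects the logarithm in Schwartz's theorem on $p$-stable series; see \cite{Kw70}. Here is a finite version of that example.

\begin{proposition}\label{logarithm}
If $1<p<2$, then $\M(p,p)\not\subset\M(p,1)$.
\end{proposition}

\begin{proof}
Let $\xi_k=(n/k)^{1/p}$ for $1\le k\le n$, so that $\|\xi\|_p^p\ge n\log n$. Let $A$ have the $N=2^nn!$ rows $(\varepsilon_j\xi_{\pi(j)})_{j=1}^n$, where $\varepsilon$ runs over all choices of signs and $\pi$ over all permutations.

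Fix $x$ with $\|x\|_p=1$ and put $Z_j=\xi_{\pi(j)}|x_j|$, where $\pi$ is uniformly random. Then $\Prob(Z_j>\lambda)\le|x_j|^p\lambda^{-p}$ for all $\lambda>0$. Integrating this bound, we get
\[
\E\big(Z_j1_{Z_j>1}\big)\le p'|x_j|^p,\qquad \E\big(Z_j^21_{Z_j\le1}\big)\le\frac{2}{2-p}\,|x_j|^p.
\]
Averaging first over the signs,
\[
\frac{\|Ax\|_1}{N}\le\E\Big(\sum_jZ_j^2\Big)^{1/2}\le p'+\Big(\frac2{2-p}\Big)^{1/2}=:C_p.
\]
Thus $\|A\|_{p,1}\le C_pN$.

Now let $m_{ij}=\operatorname{sign}(a_{ij})\,(|a_{ij}|/\|\xi\|_p)^{p-1}$. Every row of $M$ has $\ell_{p'}$-norm $1$. By H\"older's inequality, for every matrix $B$ of the same size,
\[
\|(M*B)x\|_p^p\le\sum_{i,j}|b_{ij}x_j|^p\le\|B\|_{p,p}^p\|x\|_p^p.
\]
Hence $\|M\|_{\M(p,p)}\le1$. On the other hand, every row of $M*A$ has sum $\|\xi\|_p$. Testing on $x=(1,\dots,1)$ gives $\|M*A\|_{p,1}\ge N(\log n)^{1/p}$. Therefore $\|M\|_{\M(p,1)}\ge C_p^{-1}(\log n)^{1/p}$, which is unbounded in $n$.
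\end{proof}

To detect $\rho$ we use random sign matrices in which most of the entries are zero. Norms of full random sign matrices were estimated by Bennett, Goodman and Newman \cite{BGN75}. Bounding a sparse random form on all rectangles and then decomposing the vectors dyadically is also the scheme followed in \cite{BPRT26}.

\begin{proposition}\label{sparse}
Let $0<\gamma<1$ and let $K\ge3$ be an integer. There is $C>0$, depending only on $K$, such that for every large $N$ some $N\times N^K$ matrix $M$ with entries in $\{-1,0,1\}$ has the following properties.
\begin{enumerate}
\item[(i)] If $1\le p\le q\le\infty$, then
\[
\|M\|_{\M(p,q)}\le C(\log N)^3\max\{1,N^{1/q-\gamma/p}\}.
\]
\item[(ii)] If $1<p\le q\le2$, $K\ge2p'$ and $\frac1q-\frac\gamma p\ge\frac{1-\gamma}2$, then
\[
\|M\|_{\M(p,q)}\ge C^{-1}(\log N)^{-3}N^{(1-\gamma)/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
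Put $n=N^K$, $\delta=N^{-\gamma}$ and $L=2\log(2n)$. Choose the entries of $M$ independently, equal to $1$ and to $-1$ with probability $\delta/2$ each, and to $0$ otherwise. Below, $R$ is a nonempty set of rows, $J$ is a nonempty set of columns, $h=\sharp R$ and $k=\sharp J$. We write $e(R,J)$ for the number of nonzero entries of $M$ in $R\times J$.

We apply \eqref{bernstein} with $V=\delta hk$ and $\tau=L(h+k)$ to two families of variables on $R\times J$: the $|m_{ij}|-\delta$, and the $\varepsilon_i\eta_jm_{ij}$ for fixed signs $\varepsilon_i,\eta_j$. For given $h$ and $k$ there are at most $(2n)^{h+k}$ choices of $R,J,\varepsilon,\eta$. The total probability of failure is thus at most $4\sum_{h,k\ge1}(2n)^{-(h+k)}=4/(2n-1)^2$. Moreover, by Chebyshev's inequality, the probability that some row has fewer than $\delta n/2$ or more than $2\delta n$ nonzero entries is at most $4N/(\delta n)\le4/N$. So for large $N$ we can fix $M$ such that every row has between $\delta n/2$ and $2\delta n$ nonzero entries and, for all $R,J,\varepsilon,\eta$,
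\begin{gather}
e(R,J)\le2\delta hk+2L(h+k)\le6L\max\{\delta hk,h,k\},\label{count}\\
\Big|\sum_{i\in R,\,j\in J}\varepsilon_i\eta_jm_{ij}\Big|\le\sqrt{2L\delta hk(h+k)}+L(h+k).\label{cancel}
\end{gather}

We pass from rectangles to norms as follows. Suppose that an $N\times n$ matrix $B$ satisfies
\begin{equation}\label{rectangle}
\Big|\sum_{i\in R,\,j\in J}b_{ij}y_ix_j\Big|\le T\,h^{1/q'}k^{1/p}
\end{equation}
for all $R$, $J$ and all scalars with $|x_j|,|y_i|\le1$. Then
\begin{equation}\label{dyadic}
\|B\|_{p,q}\le T(1+\log_2N)(1+\log_2n).
\end{equation}
Indeed, arrange the coordinates of a vector $x$ with $\|x\|_p\le1$ by decreasing modulus, and let $J_l$ consist of those in positions $2^l,\dots,2^{l+1}-1$. On $J_l$ we have $|x_j|\le2^{-l/p}\le(\sharp J_l)^{-1/p}$. Split a vector $y$ with $\|y\|_{q'}\le1$ in the same way. By \eqref{rectangle}, each pair of blocks contributes at most $T$ to $|\langle Bx,y\rangle|$.

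To prove (i), let $\|A\|_{p,q}\le1$ and put $S=\sum_{R\times J}|m_{ij}a_{ij}|$. The bounds on the rows and columns of $A$, together with H\"older's inequality, give
\[
S\le e(R,J)^{1/p}h^{1/p'}\qquad\text{and}\qquad S\le e(R,J)^{1/q'}k^{1/q}.
\]
We use the first estimate when the maximum in \eqref{count} is $\delta hk$ or $k$, and the second when it is $h$. In these three cases $S/(h^{1/q'}k^{1/p})$ is at most, respectively,
\[
6L\,\delta^{1/p}h^{1/q},\qquad 6L\,h^{1/q-1/p},\qquad 6L\,k^{1/q-1/p}.
\]
Since $p\le q$ and $h\le N$, the matrix $M*A$ satisfies \eqref{rectangle} with $T=6L\max\{1,N^{1/q-\gamma/p}\}$. Now \eqref{dyadic} gives (i).

For (ii) we estimate the operator norm of $M$ itself. The left side of \eqref{cancel} is also at most $e(R,J)\le2\delta nh$. It is therefore bounded by
\[
\sqrt{2L}\,\big(\sqrt\delta\,h\sqrt k+\sqrt{\delta h}\,k\big)+Lh+L\min\{k,2\delta nh\}.
\]
By convexity and by separating real and imaginary parts, four times this quantity is a bound for all complex coefficients of modulus at most $1$. We divide each term by $h^{1/q'}k^{1/p}$ and use $p\le q\le2$:
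\begin{align*}
\sqrt\delta\,h^{1/q}k^{1/2-1/p}&\le N, &
\sqrt\delta\,h^{1/q-1/2}k^{1/p'}&\le\sqrt\delta\,N^{1/q-1/2}n^{1/p'}=:W,\\
h^{1/q}k^{-1/p}&\le N, &
\frac{\min\{k,2\delta nh\}}{h^{1/q'}k^{1/p}}&\le(2\delta n)^{1/p'}h^{1/q-1/p}\le2(\delta n)^{1/p'}.
\end{align*}
The hypothesis $K\ge2p'$ gives $n^{1/p'}\ge N^2$, and hence $N\le W$. The last hypothesis gives
\[
\frac{(\delta n)^{1/p'}}{W}=N^{(1-\gamma)/2-(1/q-\gamma/p)}\le1.
\]
Thus $M$ satisfies \eqref{rectangle} with $T$ equal to an absolute multiple of $LW$. By \eqref{dyadic}, $\|M\|_{p,q}\le C_1(\log N)^3W$, where $C_1$ depends only on $K$.

Finally, every row of $M*M$ has sum at least $\delta n/2$. Testing on $(1,\dots,1)$ gives
\[
\|M*M\|_{p,q}\ge\tfrac12\,\delta N^{1/q}n^{1/p'}=\tfrac12\sqrt{\delta N}\,W.
\]
The quotient $\|M*M\|_{p,q}/\|M\|_{p,q}$ yields (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Proposition~\ref{sufficient}, only the necessity remains. Assume that $\M(p_1,q_1)\subset\M(p_2,q_2)$, so that $\|M\|_{\M(p_2,q_2)}\le C\|M\|_{\M(p_1,q_1)}$ for all $M$.

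If $s_2^+<s_1^+$, then $s_1=s_1^+$, and Proposition~\ref{signs} gives $n^{1/2-s_2^+}\le C'n^{1/2-s_1^+}$ for every $n$. This is false, so $s_2^+\ge s_1^+$. By transposition also $t_2^+\ge t_1^+$, and (a) holds.

If $q_2<p_2=p_1=q_1<2$, then \eqref{GM} gives $\M(p_1,p_1)\subset\M(p_1,q_2)\subset\M(p_1,1)$, contradicting Proposition~\ref{logarithm}. The other case in (c) is the transpose of this one.

Suppose now that (b) fails, that is, $\rho_2<\rho_1$. In particular $s_1+t_1>0$. By transposition we may assume that $s_2\ge t_2$. We claim that $t_2<0$. Otherwise $s_2,t_2\ge0$, and (a) gives $s_2+t_2\ge s_1^++t_1^+>0$; then $\rho_2=1$, which is impossible. Using (a) again, we get $t_1\le0$, hence $s_1>0$, and hence $s_2\ge s_1>0$.

If $q_2<p_2$, we replace $q_2$ by $p_2$. This preserves the inclusion, by \eqref{monotone}, and does not change $\rho_2=0$. We then have $p_2\le q_2<2$ and
\[
\rho_l=1+\frac{t_l}{s_l}\qquad(l=1,2).
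\]
Choose $\gamma$ with $1-\rho_1<\gamma<1-\rho_2$. Then $0<\gamma<1$ and $\gamma s_2+t_2<0<\gamma s_1+t_1$. Since
\[
\frac1q-\frac\gamma p=\frac{1-\gamma}2-(\gamma s+t),
\]
we obtain
\[
\kappa:=\max\Big\{0,\frac1{q_1}-\frac\gamma{p_1}\Big\}<\frac{1-\gamma}2<\frac1{q_2}-\frac\gamma{p_2}\,.
\]
Take an integer $K\ge2p_2'$. We apply Proposition~\ref{sparse}(i) to $(p_1,q_1)$ and Proposition~\ref{sparse}(ii) to $(p_2,q_2)$. This gives $N^{(1-\gamma)/2}\le C''(\log N)^6N^\kappa$ for all large $N$, a contradiction.
\end{proof}

\begin{corollary}\label{equal}
Let $1<p_1,p_2\le\infty$ and $1\le q_1,q_2<\infty$. Then $\M(p_1,q_1)=\M(p_2,q_2)$ if and only if the two pairs are equal or belong to the same one of the sets in \eqref{regions}. In particular, the spaces $\M(p,q)$ with $1<p\le q<\infty$ are pairwise different.
\end{corollary}

\begin{proof}
The sufficiency was recalled in Section~2. If the spaces coincide, then by Theorem~\ref{main} both pairs have the same values of $s^+$, $t^+$ and $\rho$.

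Suppose that $\rho>0$. Then $s+t=\rho(s^++t^+)$ is the same for both pairs. At least one of $s,t$ is positive, and so equals its positive part. Hence the pairs are equal.

Suppose that $\rho=0$. If $s^+=t^+=0$, both pairs lie in $\{q\le2\le p\}$. If $s^+>0$, then $p_1=p_2<2$ and $q_1,q_2\le p_1$. By (c), applied to both inclusions, either $q_1=q_2=p_1$ or both $q_1$ and $q_2$ are smaller than $p_1$. The case $t^+>0$ follows by transposition.
\end{proof}

\section{Final comments}\label{final}

All the results hold for real scalars as well. The operator norm of a real matrix grows by a factor of at most $2$ under complexification. It follows that the real and complex multiplier norms of a real matrix differ by a factor of at most $4$, and all our examples are real.

The constants in the inclusions do not depend on the size of the matrices, so the index sets may be arbitrary. For a discrete group $G$, consider the functions $\varphi$ on $G$ for which $(\varphi(gh^{-1}))_{g,h\in G}$ is a $(p,q)$-multiplier. Conditions (a), (b) and (c) are sufficient for an inclusion between two such spaces. This extends Herz's inclusion to different exponents in the domain and in the range. We do not claim that the conditions are necessary for a fixed group.

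Theorem~\ref{main} orders the spaces $\M(p,q)$ completely, but for $p<q$ it does not describe their elements by a factorization like the one in \cite{Co18}. Corollary~\ref{equal} shows that such a description would have to depend on both exponents.

\end{document}
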